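\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent\textbf{Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\hk}{\hslash}
\newcommand{\pr}{\partial}
\newcommand{\me}{\geqslant}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\bra}[1]{\left(#1\right)}
\newcommand{\pobr}[1]{\left\{#1\right\}}
\newcommand{\mobr}[1]{\left\{#1\right\}_\star}

\begin{document}

\title{Dispersionful analogues of general finite-field reductions of the Whitham hierarchy}
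\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that every holomorphic finite-field reduction of the zero-genus
universal Whitham hierarchy has, near a generic point, a dispersionful analogue
with the same number of fields. The analogue exists to all orders in the
dispersion parameter, is unique up to Miura transformations, and inherits all
hydrodynamic symmetries. Algebraic orbits are a special case. For the KP and
two-dimensional Toda equations this proves, for analytic non-degenerate
reductions, a conjecture of Ferapontov and Moro.
\end{abstract}

\section{Introduction}

The universal Whitham hierarchy was constructed by Krichever \cite{K} on moduli
spaces of punctured Riemann surfaces. This article deals with genus zero, where
the hierarchy is a system of dispersionless Lax equations for $N+1$ Laurent
series. Its best known finite-field reductions are the {\it algebraic orbits},
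for which all these series are roots of one rational function. Szablikowski and
B\l aszak \cite{SB}, building on \cite{EOR,BX} and on the relation with the
multi-component KP hierarchy \cite{TT1}, formulated a dispersionful Whitham
hierarchy and found the counterparts of the algebraic orbits. They noted three
shortcomings of the pseudo-differential formulation. A multiple pole requires more
fields than in the dispersionless limit, the function $\ln(p-q)$ has no operator
counterpart, and the higher logarithmic symmetries are missing.

For algebraic orbits much is now known. Logarithmic flows with dispersion were
constructed for two poles in \cite{CDZ,C}, and the dispersionless ones for any
number of poles in \cite{Ma}. Very recently Carlet, van de Leur and Shadrin
\cite{CLS} treated any number of poles of arbitrary orders. They proved Hirota
equations for the total descendant potentials of the related Frobenius manifolds,
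and derived from them Lax equations with logarithmic flows and Darboux
transformations.

However, algebraic orbits are exceptional among reductions. Gibbons and Tsarev
\cite{GT} discovered that $n$-field reductions of the dispersionless KP hierarchy
are governed by L\"owner equations and depend on $n$ arbitrary functions of one
variable. This was extended to the Whitham hierarchy in \cite{GMMA,TT2}. A general
reduction has no rational Lax function that could be replaced by an operator.
Nevertheless, Ferapontov and Moro \cite{FM} found that dispersive corrections can
be calculated in the lowest orders. For one-field reductions of the KP equation
they reached the sixth order, and they also treated two-field reductions and the
Toda lattice. They conjectured that an integrable (2+1)-dimensional soliton system
inherits all hydrodynamic reductions of its dispersionless limit. This property
has become a tool of classification \cite{FMN}, but to our knowledge it has not
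been proved to all orders even for KP.

The idea of the present approach can be seen in the KdV case. The dispersionless
Lax function is $z=\sqrt{p^2+2w}$ and the dispersive reduction is $(L^2)_-=0$. For
small $w$ the function $z$ is singular near $p=0$, whereas $f(z)=z^2$ is regular
there. It turns out that a general reduction has such a function $f$ near each of
its characteristic speeds. It is only a germ, so it cannot be applied to a
pseudo-differential operator, which is a series at $p=\infty$. It can be applied
to a symbol $Z$ that is holomorphic outside small discs around the characteristic
speeds. The condition that $f(Z)$ extends into the discs is then, in each order of
the dispersion parameter, an additive Riemann--Hilbert problem on the sphere,
and this problem is always solvable.

The tools are classical: the Moyal form of Lax equations \cite{St,BS}, the
functional calculus of symbols \cite{G}, and the $R$-matrix argument for
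commutativity \cite{STS}. Riemann--Hilbert problems are a standard source of
solutions of these hierarchies \cite{TT}. Local data at ramification points on
the sphere are also known to produce KP $\tau$-functions through topological
recursion \cite{ABDKS}. Here such data are used to produce closed systems of
evolution equations.

The main result is Theorem~\ref{main}. It gives existence and uniqueness of the
dispersionful analogue for any number of fields and punctures, together with a
deformation of every hydrodynamic symmetry. Section~2 concerns the dispersionless
case and rewrites a reduction as a single constraint. In Section~3 the constraint
is quantized and the theorem is proved. The shift operators and algebraic orbits
of \cite{SB} are then recovered, and the conjecture of \cite{FM} is deduced for
the KP and Toda equations. Comments on the scope of the result close the article.

\section{Reductions of the Whitham hierarchy}

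\subsection{Basic definitions and L\"owner equations}

Let $a\in\{1,\dots,N\}$, $N\me0$, and $\alpha,\beta\in\{\infty,1,\dots,N\}$. The
Lax functions are formal series
\begin{equation*}
z_\infty=p+\sum_{l\me1}u_{\infty,l}\,p^{-l},\qquad
z_a=\sum_{l\me-1}u_{a,l}\,(p-q_a)^l,
\end{equation*}
with distinct $q_a$ and $u_{a,-1}\neq0$. Denote by $(\cdot)_{(\infty,+)}$ the
polynomial part at $\infty$ and by $(\cdot)_{(a,-)}$ the polar part at $q_a$. For
$m\me1$ put
\begin{equation*}
\omega_{\infty m}=(z_\infty^m)_{(\infty,+)},\qquad
\omega_{am}=-(z_a^m)_{(a,-)},\qquad \omega_{a0}=\ln(p-q_a).
\end{equation*}
The Whitham hierarchy is
\begin{equation}\label{laxh}
\frac{\pr z_\alpha}{\pr t_{\beta m}}=\pobr{\omega_{\beta m},z_\alpha},\qquad
\pobr{F,G}=F_pG_x-F_xG_p .
\end{equation}
We write $x=t_{\infty1}$, $t=t_{\infty2}$, $s_a=t_{a0}$, $y_a=t_{a1}$ and
$w=u_{\infty,1}$. Thus $\omega_{\infty2}=p^2+2w$.

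An {\it $n$-field reduction} is given by expressing all $u_{\alpha,l}$ and $q_a$
as holomorphic functions of $r=(r^1,\dots,r^n)$ in a domain
$M\subset\mathbb{C}^n$, subject to two conditions. The series $\pr_iz_\infty$,
where $\pr_i=\pr/\pr r^i$, are linearly independent at each point, and each
equation \eqref{laxh} holds identically by virtue of a system
$r_{t_{\beta m}}=J_{\beta m}(r)\,r_x$. There is no summation over repeated
indices.

The following description is due to \cite{GT,GMMA,TT2} for diagonal systems; on
the exclusion of Jordan blocks see \cite{ALPG}. A proof is included for
completeness.

\begin{proposition}\label{plow}
Near every point of an open dense subset of $M$ the coordinates can be chosen so
that
\begin{equation}\label{low}
r^i_t=2\mu_ir^i_x,\qquad
\pr_iz_\alpha=\frac{w_i}{p-\mu_i}\,\pr_pz_\alpha,\qquad
\pr_iq_a=\frac{w_i}{\mu_i-q_a},
\end{equation}
where $w_i=\pr_iw\neq0$ and $\mu_1,\dots,\mu_n,q_1,\dots,q_N$ are pairwise
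distinct.
\end{proposition}

\begin{proof}
Put $J=\frac12J_{\infty2}$ and
$\theta=\sum_i(\pr_iz_\infty/\pr_pz_\infty)\,dr^i$. The $t$-equation for
$z_\infty$ reads $\theta\circ J=p\,\theta-dw$. Hence
$\theta=dw\circ(p-J)^{-1}$ is rational in $p$. On an open dense set the
eigenvalues $\mu_i$ of $J$ have locally constant multiplicities $m_i$, and
\begin{equation*}
\theta=\sum_i\sum_{l=1}^{m_i}\theta_{i,l}\,(p-\mu_i)^{-l}.
\end{equation*}
Since $\theta$ is injective on tangent vectors, the $n$ forms $\theta_{i,l}$ are
a coframe. Equality of the mixed derivatives of $z_\infty$ gives
\begin{equation}\label{int}
d\theta=\theta\wedge\pr_p\theta,
\end{equation}
where $d$ acts on $r$. If $m_i\me2$, the right-hand side contains the non-zero
term $\theta_{i,m_i}\wedge\theta_{i,m_i-1}(p-\mu_i)^{-2m_i}$, while the pole on
the left has order at most $m_i+1$. So all $m_i=1$. The residue of \eqref{int} at
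$\mu_i$ shows that $\theta_{i,1}\wedge d\theta_{i,1}=0$. Therefore
$\theta_{i,1}=w_i\,dr^i$ in suitable coordinates. From $\sum_i\theta_{i,1}=dw$ we
get $w_i=\pr_iw$, and from $\theta_{i,1}\circ J=\mu_i\theta_{i,1}$ the first
equation \eqref{low}. Finally, the $t$-equation for $z_a$ is
$(p-\mu_i)\pr_iz_a=w_i\pr_pz_a$. Its most singular term gives
$(\mu_i-q_a)\pr_iq_a=w_i$, so that $q_a\neq\mu_i$.
\end{proof}

Points near which \eqref{low} holds will be called {\it regular}. Equation
\eqref{int} means that the vector fields
\begin{equation*}
D_i=\pr_i+\pi_i\,\pr_p,\qquad \pi_i=\frac{w_i}{\mu_i-p},
\end{equation*}
commute. This is the Gibbons--Tsarev system
\begin{equation}\label{gt}
\pr_j\mu_i=\frac{w_j}{\mu_j-\mu_i},\qquad
\pr_i\pr_jw=\frac{2w_iw_j}{(\mu_i-\mu_j)^2},\qquad i\neq j .
\end{equation}
A function of $(p,r)$ annihilated by all $D_i$ will be called a {\it first
integral}.

\subsection{Formulation by a single constraint}

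Fix a regular point $r_0$ and put $c_a=q_a(r_0)$. Let $\Delta_i\subset\Delta_i'$
be the open discs of radii $2\rho$ and $3\rho$ centred at $\mu_i(r_0)$. The number
$\rho$ is so small that the closures of the $\Delta'_i$ are disjoint and contain
no $c_a$. Let $\Delta_0$ be the complement, in the Riemann sphere, of the closed
discs of radius $\rho$ with the same centres. Put
\begin{equation*}
\Delta=\Delta_1\cup\dots\cup\Delta_n,\qquad
\Delta'=\Delta'_1\cup\dots\cup\Delta'_n,\qquad A=\Delta\cap\Delta_0 .
\end{equation*}
Thus $A$ is a union of $n$ annuli. By the Laurent and Liouville theorems, a
function holomorphic on $A$ splits uniquely as
\begin{equation}\label{split}
F=F_++F_-,
\end{equation}
where $F_+$ is holomorphic on $\Delta$, and $F_-$ is holomorphic on $\Delta_0$ and
vanishes at $\infty$. The space of holomorphic functions on $\Delta'$ is denoted
by $\Hh$.

\begin{lemma}\label{lfi}
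If $\rho$ is small and $M$ is replaced by a small polydisc around $r_0$, there are
first integrals $\zeta$ and $\xi$ with the following properties.
\begin{itemize}
\item[(i)] $\zeta-p$ is holomorphic on $\Delta_0\times M$ and vanishes for
$p=\infty$ and for $r=r_0$.
\item[(ii)] $\xi$ is holomorphic on $\Delta'\times M$, the only zeros of $\xi_p$
are simple zeros at $p=\mu_i$, and $\xi(\mu_i,r)=r^i$.
\item[(iii)] With $f=\xi(\cdot,r_0)\in\Hh$ and $g_\alpha=z_\alpha(\cdot,r_0)$,
\begin{equation*}
\xi=f(\zeta)\ \text{ on } A,\qquad \zeta(q_a,r)=c_a,\qquad
z_\alpha=g_\alpha(\zeta).
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
The $D_j$ span the kernel of $dp+\theta$. Near $(\mu_i(r_0),r_0)$ the form
$\sigma_i=(p-\mu_i)(dp+\theta)$ is holomorphic and integrable. It does not vanish,
because it equals $w_i\,dr^i$ at $p=\mu_i$. By the Frobenius theorem there is a
function $\xi$ with $d\xi=\gamma\sigma_i$, $\gamma\neq0$. Then
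$\xi_p=\gamma\,(p-\mu_i)$, and $\xi(\mu_i,r)$ is a function of $r^i$ alone with
non-zero derivative. Composing $\xi$ with the inverse of this function we obtain
(ii) for small $\rho$.

The $D_j$ are commuting holomorphic fields near the compact set
$\overline{\Delta}_0\times\{r_0\}$ and are transversal to it. In the coordinate
$k=1/p$ they have the form $\pr_j+O(k^3)\pr_k$. Transporting the function $p$
along their flows gives (i).

On $A$ both $\xi$ and $f(\zeta)$ are first integrals, and they agree at $r_0$, so
they coincide. By \eqref{low}, $\zeta(q_a,r)$ is constant. If $z_\alpha$ is
re-expanded in powers of $\zeta^{-1}$ or $\zeta-c_a$, then \eqref{low} says that
the coefficients do not depend on $r$. This proves (iii).
\end{proof}

We take $M$ so small that $|\mu_i-\mu_i(r_0)|<\rho$,
$q_a\notin\overline{\Delta}$, and on $\Delta_0$
\begin{equation}\label{small}
|\zeta-p|<\rho,\qquad \zeta_p\neq0,\qquad
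\Big|\frac{\zeta-c_a}{p-q_a}-1\Big|<1 .
\end{equation}
Then $h(\zeta)$ is holomorphic on $A$ for every $h\in\Hh$. The reduction is now
expressed by the constraint $f(\zeta)_-=0$.

\begin{example}\label{ex1}\rm
Algebraic orbits and waterbag reductions are given respectively by
\begin{align}
\label{orb}
E&=p^{n_\infty}+\sum_{l=0}^{n_\infty-2}e_{\infty,l}\,p^l
+\sum_{a}\sum_{l=1}^{n_a}e_{a,l}(p-q_a)^{-l}=z_\alpha^{n_\alpha},\\
\label{wat}
E&=p+\sum_a k_a\ln(p-q_a)=z_\infty+\Big(\sum_ak_a\Big)\ln z_\infty=-k_b\ln z_b,
\end{align}
with non-zero constants $k_a$. They have $n=n_\infty-1+\sum_a(n_a+1)$ and $n=N$
fields. In both cases $E_p$ has $n$ zeros $\mu_i$, which we assume to be simple.
Put $r^i=E(\mu_i)$. For any variation of the fields, $\delta E/E_p$ is rational,
vanishes at $\infty$, and has only simple poles at the $\mu_i$, with residues
$\delta r^i/E_{pp}(\mu_i)$. So the $r^i$ are the coordinates of \eqref{low}, and
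$\xi=E$. Here the $n$ germs forming $f$ come from one global function, which is
not so in general.
\end{example}

\subsection{Hydrodynamic symmetries}

A system of hydrodynamic type commutes with the $t$-flow in \eqref{low} if and
only if it is diagonal, $r^i_\tau=v^ir^i_x$, and
$\pr_jv^i=(v^j-v^i)\,\pr_j\mu_i/(\mu_j-\mu_i)$ for $i\neq j$ \cite{Ts}. By
\eqref{gt} this is
\begin{equation}\label{sym}
\pr_jv^i=\frac{w_j\,(v^j-v^i)}{(\mu_i-\mu_j)^2},\qquad i\neq j .
\end{equation}
The solutions depend on $n$ functions of one variable. All of them have a Lax
representation.

\begin{proposition}\label{psym}
Let $v^i$ be a solution of \eqref{sym} holomorphic near $r_0$. After decreasing
$\rho$ and $M$, there is $h\in\Hh$ such that
\begin{equation}\label{speed}
v^i=\pr_p\big(h(\zeta)_+\big)\big|_{p=\mu_i}.
\end{equation}
\end{proposition}

\begin{proof}
For $j\neq k$, \eqref{gt} gives
$D_k\pi_j=(w_k\pi_j+w_j\pi_k)/(\mu_j-\mu_k)^2$. Together with \eqref{sym} this
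yields
\begin{equation*}
D_k(v^j\pi_j)=\frac{w_kv^k\pi_j+w_jv^j\pi_k}{(\mu_j-\mu_k)^2}=D_j(v^k\pi_k).
\end{equation*}
So the system $D_jb=v^j\pi_j$ is compatible. Equivalently, the form
$\sum_jv^j\pi_j\,dr^j$ is closed on the leaves of $dp+\theta=0$. On
$\Delta_0\times M$ the system has a solution $b_0$ vanishing at $r=r_0$. It also
vanishes at $p=\infty$, because the $\pi_j$ do.

On the leaves $dp=\sum_j\pi_j\,dr^j$, so the same form equals
\begin{equation*}
v^i\,dp+\sum_{j\neq i}(v^j-v^i)\pi_j\,dr^j .
\end{equation*}
This expression is holomorphic near $(\mu_i(r_0),r_0)$, where $\xi$, $p$ and
$r^j$, $j\neq i$, are coordinates. By continuity it is closed on the level sets of
$\xi$. The Poincar\'e lemma with parameter $\xi$ gives a solution $b$ holomorphic
near each of these $n$ points, hence on $\Delta'\times M$ for smaller $\rho$ and
$M$.

On $A$ the difference $b-b_0$ is a first integral, so it equals $h(\zeta)$ with
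$h=b(\cdot,r_0)$. Thus $h(\zeta)_+=b$. The residue of $D_ib=v^i\pi_i$ at $\mu_i$
is \eqref{speed}.
\end{proof}

\section{Dispersionful reductions}

\subsection{Symbols and Lax equations}

Assign degree $l$ to $\pr_x^lr^i$. A {\it symbol of degree $d$} is a formal series
$F=\sum_{k\me0}\hk^kF_k$ in which $F_k$ is a homogeneous polynomial of degree
$k+d$ in $r_x,r_{xx},\dots$. The coefficients of these polynomials are either
holomorphic functions of $(p,r)$, or formal Laurent series in $p^{-1}$ or $p-q_a$
over the ring $\Oo(M)$ of holomorphic functions on $M$. Analytic properties of a
symbol refer to each $F_k$ separately, so the order of a pole may grow with $k$.
A {\it flow} is an evolutionary derivation $\delta$, acting at fixed $p$, for which
the $\delta r^i$ are $p$-independent symbols of degree $1$.

Symbols are multiplied by the associative Moyal product
\begin{equation*}
F\star G=F\exp\Big(\tfrac{\hk}{2}\big(\overleftarrow{\pr_p}\overrightarrow{\pr_x}
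-\overleftarrow{\pr_x}\overrightarrow{\pr_p}\big)\Big)G .
\end{equation*}
The bracket $\mobr{F,G}=\hk^{-1}(F\star G-G\star F)=\pobr{F,G}+O(\hk^2)$ involves
only even powers of $\hk$. Since $p\star u-u\star p=\hk u_x$, the symbol
$\sum u_l\star p^l$ represents the operator $\sum u_l(\hk\pr_x)^l$.

Let $F$ have degree $0$ and let $c$ be a parameter. Inverting $c-F$ order by order
one finds
\begin{equation*}
(c-F)^{\star-1}=\sum_{k\me0}\hk^k\sum_{m\me0}\frac{m!\,P_{km}}{(c-F_0)^{m+1}},
\end{equation*}
with finite inner sums. The $P_{km}$ are universal polynomials in
$F_1,\dots,F_k$ and in the derivatives of $F_0,\dots,F_k$. They contain neither
$c$ nor the undifferentiated $F_0$. As in \cite{G}, for any function or formal
series $g$ into which $F_0$ can be substituted we define
\begin{equation}\label{fc}
g_\star(F)=\sum_{k\me0}\hk^k\sum_{m\me0}P_{km}\,g^{(m)}(F_0).
\end{equation}
The linearization of \eqref{fc} at $F$ in the direction $V$ is denoted by
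$dg_F(V)$. It has the form $g'(F_0)V+O(\hk)$.

\begin{lemma}\label{lfc}
The calculus \eqref{fc} has the following properties.
\begin{itemize}
\item[(a)] $1_\star(F)=1$, ${\rm id}_\star(F)=F$,
$(gh)_\star(F)=g_\star(F)\star h_\star(F)$ and
$(g\circ h)_\star(F)=g_\star(h_\star(F))$.
\item[(b)] The leading term of $g_\star(F)$ is $g(F_0)$. For $k\me1$ the
coefficient of $\hk^k$ is $g'(F_0)F_k$ plus an expression in $F_0,\dots,F_{k-1}$.
If $F$ is even in $\hk$, so is $g_\star(F)$.
\item[(c)] If $\delta$ is a flow or $\delta=\mobr{B,\cdot}$, then
$\delta g_\star(F)=dg_F(\delta F)$.
\item[(d)] The map $g_\star$ commutes with $\exp(\hk\delta)$ for any flow
$\delta$, and with conjugation by invertible symbols.
\end{itemize}
\end{lemma}

\begin{proof}
Expanding the resolvent at $c=\infty$ shows that $g_\star(F)=F^{\star l}$ for
$g(c)=c^l$. For polynomial $g$ and $h$ the assertions therefore follow from
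associativity, the Leibniz rule, and the fact that $\hk\mapsto-\hk$ reverses the
order of factors. In a given order of $\hk$, each assertion is an algebraic
identity involving finitely many derivatives of $g$ and $h$, each at one point.
Polynomials realize all finite jets. So the identity holds with these derivatives
as independent variables, and hence for all functions and formal series.
\end{proof}

A {\it set of Lax operators} over $z_\alpha$ consists of symbols $L_\alpha$ of
degree $0$, which are Laurent series at the respective punctures with leading
terms $z_\alpha$, such that
\begin{equation}\label{adm}
L_\infty=p+O(p^{-1}),\qquad K_a:=L_a^{\star-1}\ \text{ is a power series in } p-q_a .
\end{equation}
This is the form used in \cite{SB}. Indeed, $K_a$ has a unique factorization
\begin{equation}\label{fact}
K_a=(p-\hat q_a)\star C_a,
\end{equation}
where $\hat q_a=q_a+O(\hk)$ does not depend on $p$ and $C_a$ is an invertible power
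series. For in order $\hk^k$ the combination
$(p-q_a)C_{a,k}-\hat q_{a,k}C_{a,0}$ must equal a known power series, and this
determines both unknowns. The $\hk^k$-coefficient of $(p-\hat q_a)^{\star l}$
vanishes at $q_a$ to order at least $l-2k$, so every power series can be
re-expanded in these powers. Hence the second condition \eqref{adm} is equivalent
to
\begin{equation*}
L_a=\sum_{l\me-1}\hat u_{a,l}\star(p-\hat q_a)^{\star l}.
\end{equation*}
Moreover, $u\star(p-\hat q_a)^{\star l}$ is a polynomial for $l\me0$ and a pure
polar part for $l<0$. So the operator projections of \cite{SB} are the ordinary
projections of symbols.

For $m\me1$ define
\begin{equation}\label{Om}
\begin{split}
&\Omega_{\infty m}=(L_\infty^{\star m})_{(\infty,+)},\qquad
\Omega_{am}=-(L_a^{\star m})_{(a,-)},\\
&\Omega_{a0}=\ln(p-q_a)+\big(\ln_\star(K_a)-\ln(1/z_a)\big)_{(a,-)} .
\end{split}
\end{equation}
The last bracket consists of the terms of \eqref{fc} with $k\me1$, which are
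Laurent series. The dispersionful Whitham hierarchy is
\begin{equation}\label{Lax}
\frac{\pr L_\alpha}{\pr t_{\beta m}}=\mobr{\Omega_{\beta m},L_\alpha}.
\end{equation}
For $m\me1$ these are the equations of \cite{SB}, with all times rescaled by
$\hk$. In Section~\ref{stoda} we show that the equations with $m=0$ integrate to
the lattice equations of \cite{SB}.

A {\it dispersionful analogue} of a reduction is a set of Lax operators over its
$z_\alpha$, together with flows $\pr/\pr t_{\beta m}$ for which \eqref{Lax} holds
identically. It has the same $n$ fields as the reduction. {\it Miura
transformations} $r^i\mapsto r^i+\sum_{k\me1}\hk^k\phi^i_k$, where $\phi_k^i$ is a
homogeneous differential polynomial of degree $k$, map analogues to analogues.

\begin{theorem}\label{main}
Consider any $n$-field reduction of the Whitham hierarchy near a regular point.
\begin{itemize}
\item[(i)] It has a dispersionful analogue whose Lax symbols and flows are even in
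$\hk$.
\item[(ii)] Each of its holomorphic hydrodynamic symmetries extends to a flow
$r^i_\tau=v^ir^i_x+O(\hk^2)$, in such a way that all these flows and the flows of
{\rm(i)} commute pairwise.
\item[(iii)] Any two of its dispersionful analogues are related by a Miura
transformation.
\end{itemize}
\end{theorem}

\subsection{Construction of the reductions}

The splitting \eqref{split} extends to symbols on $A$ and gives two
$\star$-subalgebras $\Sy_+$ and $\Sy_-$. The domains do not depend on $r$, so the
projections commute with $\pr_x$ and with all flows. The construction rests on the
following linear problem.

\begin{lemma}\label{llin}
Let $G$ be holomorphic on $A\times M$. The equation $Y-f'(\zeta)V=G$ has exactly
one solution with $V=V_-$, $Y=Y_+$ and $Y(\mu_i)=0$ for all $i$, namely
\begin{equation*}
V=-\zeta_p\,(G/\xi_p)_-,\qquad Y=\xi_p\,(G/\xi_p)_+ .
\end{equation*}
\end{lemma}

\begin{proof}
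On $A$ we have $\xi_p=f'(\zeta)\zeta_p\neq0$, so the equation is
$Y/\xi_p-V/\zeta_p=G/\xi_p$. By Lemma~\ref{lfi} and \eqref{small}, the conditions
on $Y$ and $V$ say precisely that this is the splitting \eqref{split}.
\end{proof}

\begin{proposition}\label{pZ}
There is a unique symbol $Z=\zeta+O(\hk)$ of degree $0$, with $Z-p\in\Sy_-$, such
that $X=f_\star(Z)$ satisfies
\begin{equation}\label{con}
X_-=0,\qquad X|_{p=\mu_i}=r^i .
\end{equation}
It is even in $\hk$.
\end{proposition}

\begin{proof}
In order $\hk^0$ the conditions hold by Lemma~\ref{lfi}. For $k\me1$,
Lemma~\ref{lfc}(b) gives $X_k=f'(\zeta)Z_k+G_k$, where $G_k$ is the coefficient of
$\hk^k$ in $f_\star\big(\sum_{l<k}\hk^lZ_l\big)$. Apply Lemma~\ref{llin} to the
coefficient of each monomial in $r_x,r_{xx},\dots$. It shows that \eqref{con}
holds in order $\hk^k$ if and only if
\begin{equation}\label{rec}
Z_k=-\zeta_p\,(G_k/\xi_p)_- .
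\end{equation}
No domain has to be decreased in this step. By induction and Lemma~\ref{lfc}(b),
$G_k=Z_k=0$ for odd $k$.
\end{proof}

\begin{proposition}\label{pflow}
For $h\in\Hh$ put $H=h_\star(Z)$. There is a unique flow $\pr_h$ such that
\begin{equation}\label{flow}
\pr_hZ=\mobr{H_+,Z}.
\end{equation}
It is even in $\hk$, and $\pr_hr^i=v^ir^i_x+O(\hk^2)$ with $v^i$ given by
\eqref{speed}. Any two such flows commute.
\end{proposition}

\begin{proof}
Put $V=\mobr{H_+,Z}$ and $Y=\mobr{H_+,X}$. By \eqref{con}, $Y\in\Sy_+$. Since $H$
commutes with $Z$,
\begin{equation*}
V=-\mobr{H_-,Z}=\pr_xH_--\mobr{H_-,Z-p}\in\Sy_- .
\end{equation*}
By Lemma~\ref{lfc}(c), $Y=df_Z(V)$. For an arbitrary flow $\delta$ we have
likewise $\delta Z\in\Sy_-$, $\delta X\in\Sy_+$ and $\delta X=df_Z(\delta Z)$.

Applying $\delta$ to the second condition \eqref{con}, we see that
$(\delta X)(\mu_i)=Y(\mu_i)$ if and only if
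\begin{equation}\label{expl}
\delta r^i-X_p(\mu_i)\sum_j(\pr_j\mu_i)\,\delta r^j=\mobr{H_+,X}\big|_{p=\mu_i}.
\end{equation}
As $X_p(\mu_i)=O(\hk^2)$, this linear algebraic system has a unique solution
$\delta r$, which has degree $1$ and is even in $\hk$. Equation \eqref{flow}
implies \eqref{expl}, which proves uniqueness. Conversely, let $\delta$ solve
\eqref{expl}. If the pair $(\delta Z-V,\ \delta X-Y)$ were non-zero, its lowest
coefficient in $\hk$ would be a non-zero solution of the problem of
Lemma~\ref{llin} with $G=0$. Hence \eqref{flow} holds with $\pr_h=\delta$. The
leading term follows from \eqref{expl}, because $\xi_p(\mu_i)=0$ and
$\xi_x(\mu_i)=r^i_x$.

Now take $g\in\Hh$ and $G=g_\star(Z)$. By Lemma~\ref{lfc}(c),
$\pr_hG=\mobr{H_+,G}$ and $\pr_gH=\mobr{G_+,H}$. Using $\mobr{G,H}=0$ we get
\begin{equation}\label{both}
\pr_hG-\pr_gH=\mobr{H_+,G_+}-\mobr{H_-,G_-}.
\end{equation}
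The projection onto $\Sy_+$ is the zero-curvature equation
\begin{equation}\label{zc}
\pr_hG_+-\pr_gH_++\mobr{G_+,H_+}=0 .
\end{equation}
By the Jacobi identity, $[\pr_h,\pr_g]Z$ is the bracket of the left-hand side with
$Z$, so it vanishes. The functions $\pr_i\zeta=w_i\zeta_p/(p-\mu_i)$ are linearly
independent, and therefore $[\pr_h,\pr_g]r=0$ order by order.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}(i),(ii).}
Expand $Z$ at the punctures and put
\begin{equation*}
L_\alpha=(g_\alpha)_\star(Z).
\end{equation*}
The leading terms are $z_\alpha$ by Lemma~\ref{lfi}. For $F=Z$ the $P_{km}$ are
holomorphic on all of $\Delta_0$, including $\infty$. So \eqref{fc} has two
consequences: if $g(c)=O(c^{-1})$ then $g_\star(Z)=O(p^{-1})$, and if $g$ is a
power series at $c_a$ then $g_\star(Z)$ is a power series at $q_a$. Applied to
$g_\infty(c)-c$ and $1/g_a$, they give \eqref{adm}.

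Let $h=h_{\beta m}:=\omega_{\beta m}(\cdot,r_0)\in\Hh$ and $H=h_\star(Z)$. We claim
that
\begin{equation}\label{claim}
H-\Omega_{\beta m}\in\Sy_- .
\end{equation}
For $\beta=\infty$ the function $h$ is a polynomial, so $H$ has no finite poles in
$\Delta_0$. At infinity
$H-L_\infty^{\star m}=(h-g_\infty^m)_\star(Z)=O(p^{-1})$, which gives
\eqref{claim}.

For $\beta=a$ and $m\me1$ the symbol $H$ vanishes at $\infty$, and by
\eqref{small} its only pole in $\Delta_0$ is $q_a$. There
$H+L_a^{\star m}=(h+g_a^m)_\star(Z)$ is a power series, which gives \eqref{claim}.

For $\beta=a$ and $m=0$ we have $h(c)=\ln(c-c_a)$. With matching branches, the
leading term of $H-\Omega_{a0}$ is $\ln\big((\zeta-c_a)/(p-q_a)\big)$, which
belongs to $\Sy_-$ by \eqref{small}. The higher terms of $H$ involve only
derivatives of $h$, so they vanish at $\infty$ and have poles only at $q_a$. Their
polar parts are those of $\ln_\star(K_a)$, since by Lemma~\ref{lfc}(a) the
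difference comes from the power series $\ln\big((c-c_a)g_a(c)\big)$. This
completes the proof of \eqref{claim}.

As $\Omega_{\beta m}$ is holomorphic on $\Delta$, \eqref{claim} means that
$H_+=\Omega_{\beta m}$. So $\pr_hZ=\mobr{\Omega_{\beta m},Z}$ on $A$. Both sides
are meromorphic on the connected set $\Delta_0$, hence the equality holds for the
expansions at each puncture. Lemma~\ref{lfc}(c) now gives \eqref{Lax} with
$\pr/\pr t_{\beta m}=\pr_{h_{\beta m}}$. This proves (i).

The symbol $Z$ constructed for smaller $\rho$ and $M$ also satisfies \eqref{con}
on the original annuli. By uniqueness, $Z$ and the flows do not change when $\rho$
and $M$ are decreased. So (ii) follows from Propositions \ref{psym} and
\ref{pflow}. \hfill$\square$\medskip

The flows have common conservation laws. Let
$\varrho_h=\frac{1}{2\pi{\rm i}}\oint H\,dp$, where the integral is over the middle
circles of $A$. Integration by parts in $p$ shows that the integral of a Moyal
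bracket is a total $x$-derivative, so every $\varrho_h$ is a conserved density of
every $\pr_g$. Since $\mobr{H_-,G_-}=O(p^{-2})$, equation \eqref{both} also gives
the $\tau$-symmetry $\pr_g\varrho_h=\pr_h\varrho_g$.

\begin{example}\label{ex2}\rm The first dispersive correction.

For $F=F_0+\hk^2F_2+\dots$, induction on powers of $F$ shows that the coefficient
of $\hk^2$ in $g_\star(F)$ is
\begin{equation*}
g'F_2+\frac{g''}{8}\bra{F_{pp}F_{xx}-F_{px}^2}
+\frac{g'''}{24}\bra{F_{pp}F_x^2-2F_{px}F_pF_x+F_{xx}F_p^2},
\end{equation*}
where the derivatives are those of $F_0$. Put
\begin{equation*}
\vartheta=\sum_i\frac{w_ir^i_x}{p-\mu_i},\qquad
\varkappa=\vartheta_x-\vartheta\vartheta_p .
\end{equation*}
Since $\zeta_x=\vartheta\zeta_p$, for $F=Z$ the two brackets are
$\varkappa\zeta_p\zeta_{pp}-\vartheta_p^2\zeta_p^2$ and $\varkappa\zeta_p^3$. Hence,
for $z=g(\zeta)$,
\begin{equation}\label{second}
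g_\star(Z)=z+\hk^2\Big(\frac{\varkappa}{24}z_{ppp}-\frac{\vartheta_p^2}{8}z_{pp}
+Bz_p\Big)+O(\hk^4),
\end{equation}
where $B=B_-$ does not depend on $g$. Taking $g=f$ and using \eqref{con} we find
\begin{equation}\label{B}
B=\bra{\frac{3\vartheta_p^2\,\xi_{pp}-\varkappa\,\xi_{ppp}}{24\,\xi_p}}_- ,
\end{equation}
which is the sum of the polar parts at the points $\mu_i$. With $z=z_\alpha$,
formula \eqref{second} gives the Lax operators of an arbitrary reduction up to
$O(\hk^4)$.
\end{example}

\begin{example}\rm
For the waterbag reduction \eqref{wat} we have
$f=h_{\infty1}+\sum_ak_ah_{a0}$. Therefore
\begin{equation*}
X=p+\sum_ak_a\Omega_{a0}
\end{equation*}
to all orders. Since $\pr_fZ=\mobr{X,Z}=0$, the flows satisfy
$\pr_x+\sum_ak_a\pr_{s_a}=0$.
\end{example}

\subsection{Uniqueness}

Let $\pr_t^0$ be the dispersionless flow $r^i_t=2\mu_ir^i_x$, and put
\begin{equation*}
\Dd=\pr_t^0-\pobr{p^2+2w,\,\cdot\,}=\pr_t^0-2p\,\pr_x+2w_x\pr_p .
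\end{equation*}
Write $z=z_\infty$. Differentiating $\Dd z=0$ with respect to $p$, and using
\eqref{gt} for the second formula, we obtain
\begin{equation}\label{D}
\Dd z_p=2\vartheta z_p,\qquad
\Dd(p-\mu_i)=2w_ir^i_x+2(p-\mu_i)(\mu_i)_x ,
\end{equation}
with $\vartheta$ as in Example~\ref{ex2}. Let $\Rr$ be the ring generated over
$\Oo(M)$ by $p$ and all $(p-\mu_i)^{-1}$.

\begin{lemma}\label{ljet}
Let $\Phi$ be a homogeneous polynomial of degree $k\me1$ in $r_x,r_{xx},\dots$,
with coefficients in one of the $\Rr$-modules $\Oo(M)((p^{-1}))/\Rr$ or
$\Oo(M)((p-q_a))$. If $\Dd\Phi+\nu\vartheta\Phi=0$ for a constant $\nu$, then
$\Phi=0$.
\end{lemma}

\begin{proof}
Suppose that $\Phi\neq0$, and let $l\me1$ be the highest order of a derivative
$r^i_{lx}$ occurring in it. The coefficient of $r^i_{(l+1)x}$ in the equation is
$2(\mu_i-p)\,\pr\Phi/\pr r^i_{lx}$. Since $p-\mu_i$ is invertible in $\Rr$, all
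$\pr\Phi/\pr r^i_{lx}$ vanish, which is a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}(iii).}
Distinguish the second analogue by a tilde. Suppose that for some $k\me1$
\begin{equation*}
\widetilde L_\infty-L_\infty=\hk^kz_p\Phi+O(\hk^{k+1}),\qquad
\Phi=\Phi_1p^{-1}+\Phi_2p^{-2}+\dots .
\end{equation*}
This holds for $k=1$, and $\Phi$ has degree $k$. We have
$\Omega_{\infty2}=p^2+2\hat w$, where $\hat w$ is the coefficient of $p^{-1}$ in
$L_\infty$. The right-hand sides of the two $t$-equations agree modulo $\hk^k$.
As the $\pr_iz$ are linearly independent, the two $t$-flows differ on $r^i$ by
some $\hk^k\kappa^i+O(\hk^{k+1})$. In order $\hk^k$ the difference of the equations
is
\begin{equation*}
\pr_t^0(z_p\Phi)+\sum_i\kappa^i\pr_iz=\pobr{p^2+2w,z_p\Phi}+\pobr{2\Phi_1,z}.
\end{equation*}
By \eqref{low} and \eqref{D} this is
\begin{equation}\label{lin}
\Dd\Phi+2\vartheta\Phi=-2(\Phi_1)_x-\sum_i\frac{w_i\kappa^i}{p-\mu_i}.
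\end{equation}
The right-hand side has coefficients in $\Rr$. By Lemma~\ref{ljet} so does $\Phi$,
that is, $\Phi$ is rational with poles only at the $\mu_i$.

Assume that $\Phi=\gamma\,(p-\mu_i)^{-m}+\dots$ near $\mu_i$, with $\gamma\neq0$
and $m\me2$. By \eqref{D}, the coefficient of $(p-\mu_i)^{-m-1}$ on the left of
\eqref{lin} is $2(1-m)w_ir^i_x\gamma\neq0$. There is no such term on the right. So
all poles of $\Phi$ are simple. Since $\Phi$ vanishes at $\infty$,
\begin{equation*}
z_p\Phi=\sum_i\frac{w_i\phi^i}{p-\mu_i}\,z_p=\sum_i\phi^i\pr_iz
\end{equation*}
for some differential polynomials $\phi^i$ of degree $k$. The substitution
$r\mapsto r-\hk^k\phi$ in the second analogue makes $\widetilde L_\infty$ and
$L_\infty$ agree modulo $\hk^{k+1}$. The composition of these substitutions over
all $k$ converges $\hk$-adically. After it $\widetilde L_\infty=L_\infty$, and so
the two $t$-flows coincide.

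If now $\widetilde L_a-L_a=\hk^k\Phi+O(\hk^{k+1})$ with $k\me1$, the $t$-equation
gives $\Dd\Phi=0$, and $\Phi=0$ by Lemma~\ref{ljet}. Thus all Lax operators
coincide, and with them all $\Omega_{\beta m}$. The flows coincide because they are
determined by their action on $L_\infty$. \hfill$\square$

\subsection{Toda-like formulation and algebraic orbits}\label{stoda}

In \cite{SB} the shift in $s_a$ is introduced by postulating that it acts on
eigenfunctions as a first order differential operator. For the reductions above
this follows from \eqref{Om}. Fix $a$ and write
$F^{(\sigma)}=\exp(\sigma\hk\pr_{s_a})F$. Define a symbol $T_\sigma$ on $\Delta$ by
\begin{equation}\label{T}
\pr_\sigma T_\sigma=\Omega_{a0}^{(\sigma)}\star T_\sigma,\qquad T_0=1 .
\end{equation}
An equation of this type is a triangular system of linear ordinary differential
equations, so it has a unique solution with a given initial value. The operator
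$T_\sigma$ carries solutions of $\hk\pr_{s_a}\Psi=\Omega_{a0}\Psi$ from $s_a$ to
$s_a+\sigma\hk$.

\begin{proposition}\label{pT}
The symbol $T:=T_1$ equals $p-\hat q_a^{(1)}$. For all $\alpha$ and $h\in\Hh$,
\begin{equation}\label{lat}
L_\alpha^{(1)}\star T=T\star L_\alpha,\qquad
\hk\,\pr_hT=H_+^{(1)}\star T-T\star H_+ .
\end{equation}
\end{proposition}

\begin{proof}
Let $S=(h_{a0})_\star(Z)=\Omega_{a0}+S_-$, and define $W_\sigma\in1+\Sy_-$ by
$\pr_\sigma W_\sigma=-S_-^{(\sigma)}\star W_\sigma$, $W_0=1$. For $F=Z$ and $F=S$
we have $\pr_{s_a}F=-\mobr{S_-,F}$. So $F^{(\sigma)}\star W_\sigma$ and
$W_\sigma\star F$ solve the same initial value problem and are equal. It follows
that $W_\sigma\star(e^{\sigma h_{a0}})_\star(Z)$ solves \eqref{T} on $A$. For
$\sigma=1$ this gives
\begin{equation*}
T=W_1\star(Z-c_a)=(Z^{(1)}-c_a)\star W_1 .
\end{equation*}
The left-hand side is holomorphic on $\Delta$. The right-hand side is holomorphic
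on $\Delta_0\setminus\{\infty\}$ and equals $p+O(1)$ at $\infty$. By the Liouville
theorem $T=p-Q$, with $Q=q_a+O(\hk)$ independent of $p$.

Since $1/g_a$ has a simple zero at $c_a$, the symbol $K_a^{(1)}$ is the product of
$Z^{(1)}-c_a=T\star W_1^{\star-1}$ and an invertible power series. Uniqueness in
\eqref{fact} yields $Q=\hat q_a^{(1)}$.

We also have $Z^{(1)}\star T=T\star Z$, which gives the first equation \eqref{lat}
by Lemma~\ref{lfc}(d). Finally, by \eqref{zc} the symbol
$\hk\pr_hT_\sigma-H_+^{(\sigma)}\star T_\sigma+T_\sigma\star H_+$ solves the
differential equation in \eqref{T} with zero initial value, so it vanishes.
\end{proof}

Take $H_+=\Omega_{a1}=-\hat u\star(p-\hat q)^{\star-1}$, where
$\hat u=\hat u_{a,-1}$ and $\hat q=\hat q_a$. The polar and polynomial parts of the
second equation \eqref{lat} give the two-dimensional Toda lattice
\begin{equation}\label{toda}
\hk\,\hat u_x=\hat u\,\big(\hat q^{(1)}-\hat q\big),\qquad
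\hk\,\hat q_{y_a}=\hat u-\hat u^{(-1)} .
\end{equation}
By Proposition~\ref{pflow}, $r^i_{s_a}=(\mu_i-q_a)^{-1}r^i_x+O(\hk^2)$. This
relation and its derivatives can be solved recursively for $r_x,r_{xx},\dots$. So
all flows can equally be written with $s_a$ as the spatial variable.

\begin{corollary}\label{corb}
For an algebraic orbit \eqref{orb}, the operators $L_\alpha^{\star n_\alpha}$ are
the expansions of one rational symbol
\begin{equation}\label{rat}
\lo=\Omega_{\infty n_\infty}+\sum_a\sum_{l=1}^{n_a}\hat e_{a,l}\star
\big(p-\hat q_a^{(1-l)}\big)^{\star-1}\star\dots\star(p-\hat q_a)^{\star-1}.
\end{equation}
All its coefficients, including the shifted fields $\hat q_a^{(-l)}$, are series of
differential polynomials in the $n_\infty-1+\sum_a(n_a+1)$ fields of the orbit.
\end{corollary}

\begin{proof}
Here $f=g_\alpha^{n_\alpha}$ is rational. The symbol $\lo=f_\star(Z)$ is
meromorphic on $\Delta_0$, and holomorphic on $\Delta$ by \eqref{con}. So it is
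rational and equals $\Omega_{\infty n_\infty}-\sum_a\Omega_{an_a}$. By \eqref{lat},
$K_a\star(p-\hat q_a)=(p-\hat q_a)\star K_a^{(-1)}$. With \eqref{fact} this gives
\begin{equation*}
K_a^{\star m}=(p-\hat q_a)\star\big(K_a^{(-1)}\big)^{\star(m-1)}\star C_a .
\end{equation*}
By induction,
$L_a^{\star m}=C\star(p-\hat q_a^{(1-m)})^{\star-1}\star\dots\star(p-\hat q_a)^{\star-1}$
for a power series $C$. Divide $C$ from the right, with remainder, successively by
$p-\hat q_a^{(1-m)},\dots,p-\hat q_a$. For $m=n_a$ the remainders are the
coefficients $\hat e_{a,l}$.
\end{proof}

Operator \eqref{rat} is the one proposed in \cite{SB}, where the shifted fields are
counted as additional unknowns. The choice $h=f^m\,h_{a0}$ in
Proposition~\ref{pflow} gives higher logarithmic flows, for which $H_+$ is
$\lo^{\star m}\star\Omega_{a0}$ plus a rational symbol. For algebraic orbits, Lax
equations of this kind were obtained by a different method in \cite{CLS}.

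\begin{example}\rm
Let $E=p+u(p-q)^{-1}+v(p-q)^{-2}$. Taking the coefficients of \eqref{rat} as the
fields and omitting hats, we have
\begin{equation*}
\lo=p+u\star(p-q)^{\star-1}+v\star(p-q')^{\star-1}\star(p-q)^{\star-1},\qquad
q'=q^{(-1)} .
\end{equation*}
The relation $\lo^{(1)}\star T=T\star\lo$ reads
\begin{equation*}
\hk u_x=u(q^{(1)}-q)+v^{(1)}-v,\qquad \hk v_x=v(q^{(1)}-q^{(-1)}),\qquad
\hk q_x=u-u^{(-1)} .
\end{equation*}
Hence $q_s=v_x/(2v)+O(\hk^2)$ and $v_s=u_x-uq_s+O(\hk)$, so that
\begin{equation*}
q'=q-\frac{\hk}{2}\,\frac{v_x}{v}
+\frac{\hk^2}{4}\bra{\frac{u_x}{v}-\frac{uv_x}{2v^2}}_x+O(\hk^3).
\end{equation*}
The full series is an invariant constraint of the four-field system for
$(u,v,q,q')$ of \cite{BX,SB}, and reduces it to three fields.
\end{example}

\subsection{Reductions of the KP and Toda equations}

Put $y=2t_{\infty2}$ and $\tau=3t_{\infty3}$. Equation \eqref{zc} for these two
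times yields the KP equation in the normalization of \cite{FM},
\begin{equation}\label{kp}
\Big(\hat w_\tau-\hat w\hat w_x-\frac{\hk^2}{12}\hat w_{xxx}\Big)_x=\hat w_{yy}.
\end{equation}
A hydrodynamic reduction of its dispersionless limit is a pair of systems
$r^i_y=\mu_ir^i_x$ and $r^i_\tau=(\mu_i^2+w)r^i_x$, where $w$ and $\mu_i$ solve
\eqref{gt}. We call it non-degenerate if the $\mu_i$ are distinct and all
$w_i\neq0$.

The dispersionless limit of \eqref{toda} is $u_x=uq_s$, $q_{y_1}=u_s$. Its
hydrodynamic reductions are commuting systems $r^i_x=\nu_ir^i_s$ and
$r^i_{y_1}=(u/\nu_i)r^i_s$ with $\nu_i\pr_iu=u\,\pr_iq$. We call such a reduction
non-degenerate if the $\nu_i$ are distinct and $u$, $\nu_i$, $\pr_iq$ do not
vanish.

\begin{corollary}\label{cfm}
Every analytic non-degenerate hydrodynamic reduction of the dispersionless KP or
Toda equation, with any number of components, can be deformed locally, to all
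orders in $\hk$, into a reduction of \eqref{kp} or \eqref{toda}, respectively. The
deformed flows commute, and all corrections are differential polynomials.
\end{corollary}

\begin{proof}
The proofs of Lemma~\ref{lfi} and Theorem~\ref{main}(i),(ii) use only \eqref{gt}
and the equations \eqref{low}. For KP, take $N=0$ and $z_\infty=\zeta$.

For Toda, commutativity of the two systems and the compatibility of
$\pr_i\ln u=\pr_iq/\nu_i$ give
\begin{equation*}
\pr_j\nu_i=\frac{\nu_i\,\pr_jq}{\nu_j-\nu_i},\qquad
\pr_i\pr_jq=\frac{\nu_i+\nu_j}{(\nu_i-\nu_j)^2}\,\pr_iq\,\pr_jq,\qquad i\neq j
\end{equation*}
(compare \cite{FKS}). Put $\mu_i=q+\nu_i$ and $w_i=\nu_i\pr_iq$. Then
$\pr_j\mu_i=w_j/(\mu_j-\mu_i)$ and $\pr_jw_i=2w_iw_j/(\mu_i-\mu_j)^2$. So
$w_i=\pr_iw$ for some $w$, and \eqref{gt} holds. Take $N=1$, $q_1=q$,
$z_\infty=\zeta$ and $z_1=u(r_0)/(\zeta-q(r_0))$. By \eqref{low},
$\pr_i\ln u_{1,-1}=w_i/\nu_i^2=\pr_i\ln u$, hence $u_{1,-1}=u$. It remains to apply
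\eqref{toda} and to use $s_1$ as the spatial variable.
\end{proof}

\begin{example}\rm
Let $n=1$ and $w=r$, with an arbitrary function $\mu(r)$. Put $\eta=p-\mu$. Solving
$\pr_r\xi=\xi_p/\eta$ in powers of $\eta$ we get
\begin{equation*}
\xi_p=\eta-\mu'\eta^2+\mu'^2\eta^3-\big(\mu'^3+\tfrac13\mu''\big)\eta^4+\dots .
\end{equation*}
Therefore
\begin{align*}
\xi_{pp}/\xi_p&=\eta^{-1}-\mu'+\mu'^2\eta-(\mu'^3+\mu'')\eta^2+\dots,\\
\xi_{ppp}/\xi_p&=-2\mu'\eta^{-1}+4\mu'^2-(6\mu'^3+4\mu'')\eta+\dots .
\end{align*}
Also $\vartheta_p^2=r_x^2\eta^{-4}$ and
$\varkappa=r_{xx}\eta^{-1}+\mu'r_x^2\eta^{-2}+r_x^2\eta^{-3}$. So \eqref{B} has the
form $B=B_1\eta^{-1}+B_2\eta^{-2}+\dots$ with
\begin{equation*}
24B_2=2\mu'r_{xx}+(\mu''-\mu'^3)r_x^2 .
\end{equation*}
By \eqref{second}, up to $O(\hk^4)$ the coefficients of $p^{-1}$ and $p^{-2}$ in
$L_\infty$ are $\hat w=r+\hk^2B_1$ and $u_{\infty,2}(\hat w)+\hk^2B_2$, where
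$u_{\infty,2}'=\mu$. By \eqref{Lax}, $\hat w_y$ is the $x$-derivative of the second
one. Thus
\begin{equation*}
\hat w_y=\mu\,\hat w_x+\frac{\hk^2}{12}\Big(\mu'\hat w_{xx}
+\frac12\big(\mu''-\mu'^3\big)\hat w_x^2\Big)_x+O(\hk^4),\qquad \mu=\mu(\hat w).
\end{equation*}
This agrees with formula (7) of \cite{FM}, which was found there by undetermined
coefficients.
\end{example}

\section{Comments}

By Theorem~\ref{main}, the dispersionless limit is a bijection between Miura
classes of dispersionful reductions and reductions of the Whitham hierarchy at
regular points. All corrections are produced by the recursion \eqref{rec} and the
linear system \eqref{expl}. It is asked in \cite{FM} whether generic deformed
reductions can be interpreted in terms of symmetries. The constraint \eqref{con}
gives one such interpretation: it makes the Lax equation \eqref{flow} with $h=f$
stationary, as happens for the Gelfand--Dickey reductions with $f(c)=c^m$.

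The results concern formal series in $\hk$, and no convergence is claimed. They are
local and require holomorphic or real analytic data. The logarithmic symmetries
are constructed on every finite-field reduction, but not on the unreduced
hierarchy, and Hamiltonian structures have not been considered. The conjecture of
\cite{FM} is stated for all integrable (2+1)-dimensional soliton systems, and
Corollary~\ref{cfm} covers its two principal cases. Since Lemma~\ref{llin} relies on
the splitting \eqref{split} on the sphere, an extension to higher genus would need
a further idea.

\end{document}
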